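# Noise-induced inversion and a new refuge state in the spatially extended competition model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mikhailov–Uporov model, in which an immobile "strong" species and a diffusing "weak" species compete for a fluctuating resource, is studied rigorously. Kurushina *et al.* observed in simulations that noise can make the weak species displace the strong one. We prove that this "inversion" occurs with probability one, for all coefficients and all smooth positive initial densities, once the noise intensity $\theta$ is large enough. The extinction rate is then of exact order $\sqrt\theta$. For weak noise we obtain explicit thresholds, coexistence densities and extinction rates. We also find a further regime between coexistence and inversion, in which the strong species dies out on part of the habitat but survives at low density in refuges.

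## I. Introduction

Whether mobility helps a species in competition depends on how the environment varies. A static heterogeneous habitat favors the slower of two otherwise identical competitors [1], while a time-periodic one can favor the faster [2].

Random variation has similar effects. Dispersal can raise the growth rate of a population in a fluctuating habitat [3, 4], random switching can reverse competitive exclusion in a well-mixed system [5], and spatiotemporal noise can sustain many competitors [6]. General criteria now reduce coexistence in a class of stochastic reaction–diffusion systems to the signs of invasion rates [7]. These works do not cover the extinction of an immobile competitor in the model of Mikhailov and Uporov [8]. To our knowledge, the only evidence for it is the numerical study of Kurushina *et al.* [9].

Our aim is to prove this extinction and to find when it occurs, for the equations, noise covariance and walls of Ref. [9]. Section II describes the model and the earlier results. Section III derives exact balance relations and their weak-noise limit. Section IV contains the results: Theorem 1 holds for arbitrary coefficients, and Theorem 2 gives the weak-noise phase diagram. Section V states the conclusions and what remains open.

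## II. The model

The densities $s,w,r$ of the strong species, the weak species and the resource obey

$$
s_t=(Br-A)s,\qquad w_t=(br-a)w+Dw_{xx},\qquad r_t=Q+f-Gr-Cs-cw \tag{1}
$$

on $0<x<L$, with $w_x=0$ at both ends. All coefficients are positive, and so are

$$
p=a/b-A/B,\qquad q=Q-GA/B .
$$

The number $p$ is the resource deficit of the weak species. The field $f$ is centered and Gaussian, with

$$
\mathbb E f(x,t)f(x',t')=2G\theta\,e^{-k_f|x-x'|}e^{-\kappa|t-t'|}. \tag{2}
$$

Without noise the weak species disappears, as the Gause principle requires. For noise that is white in time, Mikhailov and Uporov [8] used a perturbative calculation to predict coexistence ("medium populating") above $\theta_c=pDk_f^2/b$. Their calculation assumes a hierarchy of time scales and a small weak population. Kurushina *et al.* [9] integrated (1), (2) numerically. They found a second threshold, above which the volume average of $s$ tends to zero, and a U-shaped dependence of the coexistence region on $D$. They gave no proof and no formula for that threshold.

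Put $S=Cs$, $W=cw$, $\rho=r-A/B$ and $f=\sigma F$, where $\sigma^2=2G\theta$. Then

$$
S_t=B\rho S,\qquad W_t=b(\rho-p)W+DW_{xx},\qquad \rho_t=q-G\rho-S-W+\sigma F. \tag{3}
$$

Initial data are smooth, satisfy the boundary condition, and have $S,W>0$ on $[0,L]$. Since $F$ is locally Hölder continuous, (3) has a classical solution for almost every realization. The solution is global, because $\rho$ lies below the solution of $\xi_t=q-G\xi+\sigma F$, $\xi(0)=\rho(0)$.

## III. The analytical method

We write $\langle\cdot\rangle$ for the average over $[0,L]$, and $\|u\|^2=\langle u^2\rangle$. A bar denotes the time average over $[0,T]$. The symbol $\epsilon_T$ denotes any quantity that tends to zero as $T\to\infty$, uniformly in $x$, for a fixed solution. From now on $C,c$ are positive constants independent of $\sigma$, the realization and the initial data. In this section they are also independent of $p$. Set

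$$
h=\ln W,\qquad e_0=1,\qquad e_k=\sqrt2\cos(k\pi x/L)\ \ (k\ge1),\qquad \lambda_k=D(k\pi/L)^2 .
$$

The field $F$ is stationary and ergodic in time, and so are

$$
\Xi(x,t)=\int_{-\infty}^te^{-G(t-\tau)}F(x,\tau)\,d\tau,\qquad R(t)=1+\sup_{\tau\in\mathbb R}\frac{\|F(\tau)\|_\infty}{1+|t-\tau|}.
$$

By Fernique's theorem $R$ has all moments. Also $R(\tau)\le(1+|t-\tau|)R(t)$. Hence $R(T)^j/T\to0$ almost surely, and exponentially weighted averages of $R^j$ over the past are at most $CR(t)^j$.

We fix a set of realizations of probability one on which the ergodic theorem holds for the countably many functionals of $F$ used below. In particular $\bar F=\epsilon_T$. All statements refer to this set, which does not depend on the initial data.

Introduce the amounts of resource removed by the two species,

$$
\eta=\int_0^te^{-G(t-\tau)}W\,d\tau,\qquad \zeta=\int_0^te^{-G(t-\tau)}S\,d\tau .
$$

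Then $\rho=\xi-\eta-\zeta$, and $\xi-q/G-\sigma\Xi$ decays exponentially. The first lemma adapts a classical device from epidemic models, where a cumulative density satisfies an equation of Fisher–KPP type (see [10]).

**Lemma 1.** *Let $M=(1+\sigma)R$. For all large $t$,*

$$
\|\eta\|_\infty+\|\zeta\|_\infty+\|\rho\|_\infty+\|h_x\|\le CM,\qquad \|S\|_\infty+\|W\|_\infty\le CM^3 .
$$

*Proof.* For large $t$ we have $|\xi|+|\xi_t|\le CM$. Let $X=\eta_t-D\eta_{xx}-b\xi\eta+b\eta^2/2$. Using $W=\eta_t+G\eta$, we find

$$
X_t+GX=-b(\zeta+p)W-b\xi_t\eta-\tfrac12bG\eta^2\le \frac{b\xi_t^2}{2G}.
$$

Thus $X\le CM^2$ for large $t$, and $\eta_t-D\eta_{xx}\le CM^2-b\eta^2/4$. On $t-1<\tau\le t$ the function $C'M(t)+4/[b(\tau-t+1)]$ is a supersolution if $C'$ is large. Hence $\eta\le CM$. Averaging $X\le CM^2$ over $x$ now gives $\langle W\rangle\le CM^2$.

The same computation without diffusion gives $\zeta\le CM$ and $S\le CM^2$. Therefore $|\rho|\le CM$. For $\tau\le1$ the heat semigroup maps $L^1$ to $L^\infty$ with norm at most $C\tau^{-1/2}$, so Duhamel's formula on $[t-1,t]$ gives $W\le CM^3$.

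Finally, $h_t=D(h_{xx}+h_x^2)+b(\rho-p)$ and $\langle h_{xx}h_x^2\rangle=0$. Consequently

$$
\tfrac12\tfrac{d}{dt}\|h_x\|^2=-D\|h_{xx}\|^2-b\langle\rho h_{xx}\rangle\le-\tfrac12\lambda_1\|h_x\|^2+\frac{b^2}{2D}\|\rho\|^2, \tag{4}
$$

which bounds $\|h_x\|$. ∎

Next define

$$
Z(x)=-\bar\rho=-\frac1{BT}\ln\frac{S(x,T)}{S(x,0)},\qquad \Pi=\sigma\rho F-G\rho^2,\qquad J=D\|h_x\|^2 .
$$

Thus $BZ$ is the local extinction rate of the strong species. The quantity $\Pi$ is the net power supplied by the noise in the Volterra-type energy identity

$$
\partial_t\left(\rho^2/2+S/B+W/b\right)=q\rho+\Pi-pW+(D/b)W_{xx}.
$$

Average this identity, the equation for $\rho$ and the equation for $\langle h\rangle$ over time. Lemma 1 controls the end terms, and we obtain

$$
Z\ge-\epsilon_T,\qquad GZ=\bar W+\bar S-q+\epsilon_T, \tag{5}
$$

$$
-(D/b)\bar W_{xx}+p\bar W+qZ=\bar\Pi+\epsilon_T, \tag{6}
$$

$$
h(x,T)/T=\bar J-b\langle Z\rangle-bp+\epsilon_T,\qquad h(x,T)/T\le\epsilon_T. \tag{7}
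$$

By (5) and (6), $\langle\bar\Pi\rangle\ge-\epsilon_T$. Together with (4) and the Cauchy–Schwarz and Poincaré inequalities, this gives

$$
\overline{\|\rho\|^2}\le\frac{\sigma^2}{G^2}+\epsilon_T,\qquad \lambda_1\bar J\le D^2\,\overline{\|h_{xx}\|^2}\le\frac{b^2\sigma^2}{G^2}+\epsilon_T. \tag{8}
$$

Let $\ell^2=DG/(bq)$, and let $\mathcal T_p=(1+Gp/q-\ell^2\partial_x^2)^{-1}$ with Neumann conditions. This operator has a bounded positive kernel, and $\mathcal T_p1=q/(q+Gp)<1$. Eliminating $Z$ from (5) and (6) gives

$$
\bar W-q=\Omega_T-\mathcal T_p\bar S+\epsilon_T,\qquad \Omega_T=G\,\mathcal T_p(\bar\Pi/q-p). \tag{9}
$$

The next lemma converts information on the absorbed power into a pointwise bound on the strong species. It uses the last-exit argument familiar from Skorokhod's reflection problem.

**Lemma 2.** *Always $\bar S\le q+\epsilon_T$. If $U(x)\ge0$ is continuous and $\Omega_T\ge\mathcal T_pU-U$ for all large $T$, then $\bar S\le U+\epsilon_T$.*

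*Proof.* Fix $\delta\in(0,1)$, and let $\tau\le T$ be the last time at which $S(x,\tau)\ge\delta S(x,0)$. By (3),

$$
\int_0^\tau S=\int_0^\tau(q-W)-\frac GB\ln\frac{S(\tau)}{S(0)}+\sigma\int_0^\tau F-\rho(\tau)+\rho(0).
$$

The logarithmic term is at most $(G/B)\ln(1/\delta)$, and the last three terms are $T\epsilon_T$. Also $\int_\tau^TS\le\delta T\|S(0)\|_\infty$. Since $\delta$ is arbitrary,

$$
\int_0^TS\le\max_{\tau\le T}\int_0^\tau(q-W)+T\epsilon_T. \tag{10}
$$

This proves the first claim.

For the second, put $V(x,\tau)=\int_0^\tau S-\tau U$ and $V^*(T)=\max_{x,\,\tau\le T}V\ge0$. By (9) and the hypothesis,

$$
\int_0^\tau(q-W)\le\mathcal T_pV(\cdot,\tau)+\tau U+T\epsilon_T\qquad(\tau\le T).
$$

Insert this in (10), use $U\ge0$, and maximize over $x$ and over earlier times. The result is $V^*(T)\le\frac{q}{q+Gp}V^*(T)+T\epsilon_T$. Hence $V^*(T)/T\to0$. ∎

For weak noise we need the linear response of the uniform state $S=q(1-y)$, $W=qy$, where $0\le y\le1$. Put $\alpha=Bq(1-y)$, $\beta=bqy$ and $F_k=\langle Fe_k\rangle$. The responses $u=\sum u_ke_k$ of $\rho$ and $v=\sum v_ke_k$ of $h$ satisfy

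$$
\ddot u_k+G\dot u_k+(\alpha+\beta)u_k-qy\lambda_kv_k=\dot F_k,\qquad \dot v_k+\lambda_kv_k=bu_k. \tag{11}
$$

The characteristic polynomial and its Hurwitz determinant are

$$
P_k(z)=(z^2+Gz+\alpha)(z+\lambda_k)+\beta z,\qquad H_k=G\alpha+(G+\lambda_k)(\beta+G\lambda_k)>0 .
$$

All roots lie in $\operatorname{Re}z<0$, apart from a simple zero root when $\alpha\lambda_k=0$. We take $u_k,v_k$ to be the stationary responses to $F_k$ with transfer functions $z(z+\lambda_k)/P_k$ and $bz/P_k$. The zero root cancels in both.

Write $d_k=k_f^2+(k\pi/L)^2$. Integrating (2), we find that $c_{jk}=\mathbb EF_jF_k$ equals

$$
c_{jk}=\frac{2k_f\delta_{jk}}{Ld_k}-\frac{e_j(0)e_k(0)\,k_f^2\,[1+(-1)^{j+k}]\,[1-(-1)^ke^{-k_fL}]}{L^2d_jd_k}. \tag{12}
$$

Define $\varphi(y)=(2GD/b)\,\mathbb E\|v_x\|^2$. Explicitly,

$$
\boxed{\;\varphi(y)=2Gb\sum_{k\ge1}\frac{c_{kk}\,\lambda_k\,\kappa(\kappa+G+\lambda_k)}{H_k\,P_k(\kappa)}\;} \tag{13}
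$$

To see this, note that $v_k$ is unit white noise filtered by $b\sqrt{2\kappa c_{kk}}\,z/[(z+\kappa)P_k(z)]$. The filter $z/(z^4+a_3z^3+a_2z^2+a_1z+a_0)$ gives variance $a_3/[2(a_1a_2a_3-a_1^2-a_0a_3^2)]$. Here $a_3=\kappa+G+\lambda_k$, and the expression in parentheses equals $H_kP_k(\kappa)$.

Let $\Pi^y(x)=\mathbb E[uF-Gu^2]$. At $z=i\omega$, the reciprocal of the transfer function of $u_k$ has real part $G+\beta\lambda_k/(\omega^2+\lambda_k^2)$. Hence $\mathbb E[u_kF_k-Gu_k^2]=(qy/b)\lambda_k\mathbb Ev_k^2$, and

$$
\langle\Pi^y\rangle=\frac{q\,y\,\varphi(y)}{2G}. \tag{14}
$$

The *weak-noise limit* means $\theta\to0$ and $p/\theta\to\gamma\in[0,\infty)$, with the other coefficients of (2), (3) fixed. In this limit, $X=o(\theta)$ means that $\limsup_{T\to\infty}|X|$ has a nonrandom bound of size $o(\theta)$, uniform in $x$ and in the initial data. The symbol $o(1)$ is used in the same way.

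**Lemma 3.** *Suppose that $y_*\in[0,1]$ satisfies*

$$
(y-y_*)(\varphi(y)-\gamma)<0\quad\text{for all } y\in[0,1],\ y\ne y_*. \tag{15}
$$

*Then, in the weak-noise limit,*

$$
\overline{\|W-qy_*\|_\infty}+\overline{\|S-q(1-y_*)\|}=o(1), \tag{16}
$$

$$
\bar J=b\theta\varphi(y_*)+o(\theta),\qquad(1-y_*)\langle Z\rangle=o(\theta),\qquad\langle|\bar\Pi-\sigma^2\Pi^{y_*}|\rangle=o(\theta). \tag{17}
$$

*Proof.* If not, there are parameters with $\theta_n\to0$, realizations, solutions and arbitrarily large times $T_n$ along which one of the normalized errors stays away from zero. Take $T_n$ so large that all the terms $\epsilon_T$ above are at most $\sigma_n^3$.

Following Krylov and Bogolyubov, move the time origin to a point chosen uniformly in $[0,T_n]$. Time averages become expectations, up to negligible end effects. By the ergodic theorem we may assume that the law of the shifted noise, and the moments of the shifted $R$, converge to the stationary ones. We omit the index $n$ where possible.

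*Step 1: the densities are nearly uniform.* By Lemma 1, $\|S\|_\infty$ and $\|W\|_\infty$ have bounded moments of every order. By (8), the quantities $\|S_t\|$, $|\langle W\rangle_t|$ and $\|W-\langle W\rangle\|_\infty\le L\|W\|_\infty\|h_x\|$ therefore have mean $O(\sigma)$. Integrating the equation for $\rho$ over a unit time interval shows the same for $\|S+\langle W\rangle-q\|$.

Let $y_n$ be the value of $\langle W\rangle/q$ at the new origin. Interpolation with the higher moments gives

$$
\|W-qy_n\|_\infty+\|S-q(1-y_n)\|\to0 \tag{18}
$$

in mean square, on bounded time intervals.

*Step 2: the weak limit.* By (8), the laws of $(y_n,F,\rho/\sigma,h_{xx}/\sigma)$ are tight, with the last two entries regarded as elements of $H^{-1}_{\rm loc}$. Pass to a subsequence and use Skorokhod's representation. Then $y_n$ and $F$ converge strongly, and the last two entries converge weakly, in $L^2$ over probability, space and bounded time intervals. The limit is stationary, and $y=\lim y_n\in[0,1]$ is invariant under time shifts.

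In the sense of distributions, (3) gives

$$
\rho_{tt}+G\rho_t+(BS+bW)\rho-bpW+D(Wh_x)_x=\sigma F_t .
$$

Project this equation on $e_k$, $k\ge0$, and the equation for $h$ on $e_k$, $k\ge1$. Divide by $\sigma$. The terms $pW/\sigma$ and $h_x^2/\sigma$ vanish in $L^1$, and (18) fixes the coefficients. Hence the limiting modes solve (11).

They differ from $u_k,v_k$ by a stationary solution of the homogeneous system. Such a solution converges as $t\to\infty$, so it is constant. These constants and $y$ are shift invariant, and are therefore jointly independent of the ergodic field $F$. In particular the constants are uncorrelated with $F$, $u$ and $v$.

*Step 3: identification of $y$.* Along a further subsequence, put

$$
Z_*=\lim\frac{\langle Z\rangle}{\theta},\qquad \Delta=\lim\frac{\overline{\|\rho\|^2}}{\sigma^2}-\mathbb E\|u\|^2 .
$$

We have $Z_*\ge0$ by (5), and $\Delta\ge0$ by weak lower semicontinuity. The spatial average of (6), combined with (14), gives

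$$
\mathbb E[y(\varphi(y)-\gamma)]=Z_*+2G^2\Delta/q .
$$

Relation (7) and lower semicontinuity of $\bar J/\sigma^2$ give $\mathbb E[\varphi(y)-\gamma]\le Z_*$. Thus

$$
\mathbb E[(y-y_*)(\varphi(y)-\gamma)]\ge(1-y_*)Z_*+2G^2\Delta/q\ge0 .
$$

By (15), $y=y_*$ almost surely, $(1-y_*)Z_*=0$ and $\Delta=0$.

*Step 4: strong convergence.* Since $\Delta=0$, the constants of Step 2 vanish and $\rho/\sigma\to u$ strongly in $L^2$. This gives the limit of $\bar\Pi/\sigma^2$ in $L^1(0,L)$. By the identity in (4) and the second equation of (11),

$$
\limsup D\,\overline{\|h_{xx}\|^2}/\sigma^2\le-b\,\mathbb E\langle uv_{xx}\rangle=D\,\mathbb E\|v_{xx}\|^2 .
$$

So $h_{xx}/\sigma$ also converges strongly, which gives the limit of $\bar J/\sigma^2$. All the normalized errors tend to zero along the subsequence, a contradiction. ∎

## IV. The results of analysis

We begin with a result that places no restriction on the coefficients.

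**Theorem 1.** *The following hold with probability one, for all initial data.*

*(a) If $\theta<\pi^2GDp/(2bL^2)$, then $W\to0$ exponentially, uniformly in $x$.*

*(b) There are positive constants $\theta_*,c,C$, depending only on the other coefficients, such that for $\theta\ge\theta_*$, all large $T$ and all $x\in[0,L]$,*

$$
e^{-C\sqrt\theta\,T}\le S(x,T)\le e^{-c\sqrt\theta\,T},\qquad c\sqrt\theta\le\bar W(x)\le C\sqrt\theta .
$$

*Proof.* By (5), (7) and (8), $h(x,T)/T\le 2b^2\theta/(G\lambda_1)-bp+\epsilon_T$. This proves (a).

For (b), let $\sigma\ge1$. Lemma 1 and $W=\eta_t+G\eta$ give, for large integers $n$,

$$
\bar W=G\bar\eta+\epsilon_T,\qquad\int_n^{n+1}W(x,t)\,dt\le C\sigma R(n). \tag{19}
$$

Hence $\bar W\le C\sigma$ for large $T$. Lemma 2 gives $\bar S\le q+\epsilon_T$ and $\bar\zeta\le q/G+\epsilon_T$. By (5), it remains to prove $\bar W(x)\ge c\sigma-\epsilon_T$ for large $\sigma$. We test the equation for $h$ against positive densities, as in the Donsker–Varadhan variational formula [11].

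*Step 1: the spatial mean of $\bar W$ is large.* Let $\Xi_1=\langle\Xi e_1\rangle$ and $\chi=1+\frac12\tanh\Xi_1(t)\cos(\pi x/L)$. Then $\frac12\le\chi\le\frac32$, $\langle\chi\rangle=1$ and $|\chi_t|\le CR$. By the Poincaré and Young inequalities,

$$
\langle\chi h\rangle_t=\langle\chi_t(h-\langle h\rangle)\rangle+D\langle\chi h_x^2-\chi_xh_x\rangle+b\langle\chi(\rho-p)\rangle\ge b\langle\chi(\rho-p)\rangle-CR^2 .
$$

The time average of the left side is at most $\epsilon_T$. Substitute $\rho=\xi-\eta-\zeta$, and note that $\mathbb E\langle\chi\Xi\rangle=\mathbb E[\Xi_1\tanh\Xi_1]/(2\sqrt2)>0$. We get $\langle\bar\eta\rangle\ge c\sigma-C-\epsilon_T$. So $\langle\bar W\rangle\ge c\sigma-\epsilon_T$ for large $\sigma$.

*Step 2: favorable time windows.* By Step 1, (19) and the Cauchy–Schwarz inequality, the integers $n$ with $\int_n^{n+1}\langle W\rangle\ge1$ have lower density at least $4d$. Here $d>0$ does not depend on $\sigma$.

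Choose $R_0$ with $\mathbb P(R>R_0)<d$. Suppose that such an $n$ is large and has $R(n)\le R_0$. Then $|\rho|\le C\sigma R_0$ on $[n,n+2]$. The Neumann heat kernel is bounded below at times between 1 and 2, so

$$
\min_xh(x,n+2)\ge-b\sigma M_1,
$$

with $M_1$ independent of $\sigma$.

The process $\int_0^t\Xi(x_0,\tau)d\tau$ is a nonzero multiple of a Wiener process plus an increment of a stationary Gaussian process. By the law of the iterated logarithm it is unbounded above, and its law does not depend on $x_0$. So there is an integer $N$ for which

$$
\max_{n+2\le t\le n+N}\int_{n+2}^t\Xi(x_0,\tau)\,d\tau\ge M_1+2 \tag{20}
$$

has probability above $1-d$. Call $n$ *favorable for $x_0$* if it has all three properties. For each rational $x_0$, the favorable integers have lower density at least $2d$. If $\sigma$ is large, Lemma 1 gives $h\le b\sigma$ throughout their windows $[n,n+N]$.

*Step 3: $\bar W$ is large near every point.* Fix $x$, and choose $x_0$ with $|x-x_0|\le\delta$ from a finite rational grid. Let $\nu$ be the Neumann heat kernel of $\partial_t-D\partial_x^2$, centered at $x$, at time $\tau=K/\sigma$. The constants $K,\delta$ are chosen below. The method of images and the Cauchy–Schwarz inequality give $\int\nu_x^2/\nu\le1/(2D\tau)$. Therefore

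$$
D\int\nu(h_{xx}+h_x^2)=D\int(\nu h_x^2-\nu_xh_x)\ge-\frac1{8\tau}.
$$

For large $t$, the function $Y=(b\sigma)^{-1}\int\nu h$ thus satisfies $\dot Y\ge\Xi(x_0,t)-\mathcal L(t)$, where

$$
\mathcal L=\frac1\sigma\int\nu\eta+\frac1\sigma\Big(p+\int\nu\zeta\Big)+\frac1{8bK}+\int\nu\,|\Xi-\Xi(x_0,t)|\ \ge0 .
$$

On a favorable window, $Y(n+2)\ge-M_1$ and $Y\le1$. Then (20) forces $\int_n^{n+N}\mathcal L\ge1$. Consequently $\bar{\mathcal L}\ge2d/N-\epsilon_T$.

The last term of $\mathcal L$ is at most the spatial modulus of continuity of $\Xi$ at distance $2\delta$, plus $CR\tau/\delta^2$. Choose $K$ large, then $\delta$ small, then $\sigma$ large. The last three terms then contribute at most $d/N+\epsilon_T$ to $\bar{\mathcal L}$. By (19), $\int\nu\bar W\ge c_1\sigma-\epsilon_T$, with $c_1=Gd/N$, uniformly in $x$.

*Step 4: $\bar W$ is large at every point.* By (19) we can choose $R_1$, independent of $\sigma$, so that the unit intervals with $R(n)>R_1$ contribute at most $c_1\sigma/2+\epsilon_T$ to $\int\nu\bar W$. On the other intervals, comparison with the heat equation gives

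$$
W(x,t+\tau)\ge e^{-CKR_1}\int\nu\,W(\cdot,t).
$$

Averaging over $t$ yields $\bar W(x)\ge c\sigma-\epsilon_T$. ∎

Thus strong enough noise reverses the outcome however large the deficit is and however slowly the weak species moves.

For weak noise the transitions can be located exactly. Besides $\varphi$, we need the profile $\psi=(2G/q)\mathcal T_0\Pi^1$. At $y=1$ the response satisfies $u_t+Gu+qv=F$ and $v_t=Dv_{xx}+bu$. Stationarity then gives

$$
\Pi^1=q\,\mathbb E[uv]=-\frac{qD}{b}\,\mathbb E[vv_{xx}].
$$

So $\psi$ is the solution of

$$
\psi-\ell^2\psi''=\frac{2G}{b}\sum_{j,k\ge0}\lambda_k\,\mathbb E[v_jv_k]\,e_je_k,\qquad\psi'(0)=\psi'(L)=0, \tag{21}
$$

where

$$
\mathbb E[v_jv_k]=\frac{b^2c_{jk}}{\pi}\int_{-\infty}^\infty\frac{\kappa\,d\omega}{(\omega^2+\kappa^2)\,\Gamma_j(i\omega)\,\Gamma_k(-i\omega)},\qquad\Gamma_k(z)=(z+G)(z+\lambda_k)+bq .
$$

By (14), $\langle\psi\rangle=\varphi(1)$.

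**Theorem 2.** *In the weak-noise limit $\theta\to0$, $p/\theta\to\gamma$, the following hold with probability one, for all initial data.*

*(i) Gause exclusion. If $\gamma>\max\{\varphi(0),\varphi(1)\}$, the weak species dies out:*

$$
T^{-1}\ln W(x,T)=-b\,[p-\theta\varphi(0)]+o(\theta).
$$

*(ii) Medium populating. If $\varphi(1)<\gamma<\varphi(0)$, the equation $\varphi(y_*)=\gamma$ has a unique root in $(0,1)$. The species coexist with densities $W=qy_*$ and $S=q(1-y_*)$, in the sense of (16).*

*(iii) Refuges. If $\min\psi<\gamma<\min\varphi$, then (16) holds with $y_*=1$, and*

$$
G\,[p-\theta\psi(x)]-o(\theta)\le\bar S(x)\le C\theta\qquad\text{for large }T.
$$

*So the strong species survives at every point of the nonempty open set $\{\psi<\gamma\}$. There is also a nonrandom interval on which it dies out exponentially.*

*(iv) Inversion. If $\gamma<\min\psi$ and $\gamma<\min\varphi$, the strong species dies out uniformly in $x$:*

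$$
T^{-1}\ln S(x,T)=-B\,[\theta\psi(x)-p]+o(\theta),\qquad\bar W(x)=q+G\,[\theta\psi(x)-p]+o(\theta).
$$

*Proof.* Both $H_k$ and $P_k(\kappa)$ are positive affine functions of $y$. Each term of (13) is therefore log-convex, and $\varphi$ is convex.

In case (i), convexity gives (15) with $y_*=0$. The rate follows from (7) and (17). In case (ii), convexity gives a unique root and (15), so Lemma 3 applies.

In cases (iii) and (iv), (15) holds with $y_*=1$. The kernel of $\mathcal T_p$ tends uniformly to that of $\mathcal T_0$. So (17) gives

$$
\Omega_T=G\theta(\psi-\gamma)+o(\theta). \tag{22}
$$

In case (iv) this is positive, and Lemma 2 with $U=0$ yields $\bar S=\epsilon_T$. By (5) and (9), both $GZ$ and $\bar W-q$ equal $\Omega_T+\epsilon_T$. This proves (iv).

In case (iii), (5) and (9) give $\bar S\ge q-\bar W-\epsilon_T\ge-\Omega_T-\epsilon_T$, which is the lower bound. For the upper bound, let $U_0$ solve

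$$
U_0-\mathcal T_0U_0=G(\varphi(1)-\psi),\qquad\min U_0=0 .
$$

The right side $g$ has mean zero, so a solution is $g+(-\ell^2\partial_x^2)^{-1}g$ plus a constant. For $U=\theta U_0$, (22) gives

$$
\Omega_T-\mathcal T_pU+U=G\theta(\varphi(1)-\gamma)+o(\theta)>0 .
$$

Lemma 2 yields $\bar S\le\theta U_0+\epsilon_T$. Then, by (5) and (9),

$$
GZ\ge\Omega_T-\mathcal T_pU-\epsilon_T=\theta\,[G(\varphi(1)-\gamma)-U_0]+o(\theta).
$$

The right side is positive on a fixed interval around a zero of $U_0$. ∎

It remains to show that all four regimes occur.

**Proposition.**

*(a) $\varphi\to0$ uniformly in $y$ as $D\to0$ and as $D\to\infty$.*

*(b) If $b\ge B$ and $\kappa$ is large enough, then $\varphi$ is strictly decreasing.*

*(c) For all coefficients, $\min\psi<\varphi(1)$.*

*(d) If $k_f$ is large enough, then $\min\psi>0$.*

*Proof.* (a) We have $P_k(\kappa)\ge\kappa^2(\kappa+G+\lambda_k)$ and $H_k\ge Gq\min(b,B)+G\lambda_k(G+\lambda_k)$. So the $k$th term of $\kappa\varphi$ is at most $Cc_{kk}\lambda_k/(1+\lambda_k)^2$. Since $\sum c_{kk}\le1$, dominated convergence applies.

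(b) For $b\ge B$ and $k\ge1$, $\partial_yH_k=q[(G+\lambda_k)b-GB]>0$. Also $\partial_y\ln P_k(\kappa)=O(\kappa^{-2})$, uniformly in $k$ and $y$. As $\kappa\to\infty$, the sum $\kappa\varphi$ stays bounded and its first term stays away from zero. Hence $\kappa\varphi'\le-c+C\kappa^{-2}$.

(c) We must show that $\Pi^1$ is not constant. From $(\partial_t+G)(\Xi-u)=qv$ we get

$$
\Pi^1=q\,\mathbb E[\Xi v]-G\,\mathbb E(\Xi-u)^2 .
$$

The modes of $v$ and $\Xi-u$ have standard deviations $O(k^{-3})$. These fields are therefore mean-square differentiable in $x$, with zero derivative at $x=0$.

Moreover $\mathbb E[\Xi(x)v(0)]=\int_0^Le^{-k_f|x-x'|}m(x')\,dx'$ for a continuous function $m$. The derivative of this expression at $x=0$ is $k_f$ times its value there. Thus

$$
(\Pi^1)'(0)=k_f\,q\,\mathbb E[\Xi(0)v(0)]\ge k_f\,\Pi^1(0).
$$

A constant $\Pi^1$ would be positive by (14), and would violate this inequality.

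(d) As $k_f\to\infty$, (12) gives $c_{11}\ge c/k_f$, and $\sum_{k\ne j}c_{jk}^2\le Ck_f^{-3}$ uniformly in $j$. Also

$$
|\mathbb E[v_jv_k]|\le\frac{C|c_{jk}|}{(1+\lambda_j)(1+\lambda_k)} .
$$

The terms of (21) with $j\ne k$ therefore have a sum of $L^2$ norm $O(k_f^{-3/2})$. The terms with $j=k$ are nonnegative, and their sum is at least $c\,e_1^2/k_f$. The kernel of $\mathcal T_0$ lies between two positive constants, so $\psi\ge c/k_f-Ck_f^{-3/2}$. ∎

The simulations of Ref. [9] have $b>B$ and assume a short correlation time, which is the situation of part (b). When $\varphi$ is strictly decreasing and $\min\psi>0$, the regimes (i)–(iv) follow one another as the noise grows. To leading order as $p\to0$, they are separated by

$$
\theta_{c1}=\frac{p}{\varphi(0)}\;<\;\theta_{c2}=\frac{p}{\varphi(1)}\;<\;\theta_{c3}=\frac{p}{\min\psi}. \tag{23}
$$

By part (a), each ratio $\theta_{ci}/p$ diverges at both small and large $D$. This agrees with the U-shaped region found numerically.

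The second threshold of Ref. [9] thus splits in two. At $\theta_{c2}$ the mean density of the strong species has fallen from order one to order $\theta$, so that it appears to vanish at leading order. Actual extinction requires the strictly larger intensity $\theta_{c3}$. The proof of part (c) traces the gap to the walls, which make the absorbed power nonuniform even though the noise is homogeneous.

## V. Conclusion

We have proved that the inversion observed in Ref. [9] is an almost sure, global property of model (1). It occurs for every choice of coefficients when the noise is strong enough. For weak noise, formulas (13) and (21) determine the thresholds, the densities across the whole coexistence region, and the extinction rates. They also reveal a refuge regime that is absent from the earlier three-regime picture.

The results concern one space dimension, and they describe time averages and exponential rates rather than convergence in law. We have not located the thresholds at intermediate noise. If $\varphi$ is not decreasing, the window $\min\varphi\le\gamma\le\varphi(1)$ is left open. We have proved that $\theta_{c3}$ is finite only for short spatial correlations. Finally, model (1) allows $r$ to become negative, which limits the biological interpretation of very strong noise.
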